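\documentclass[eqsecnum,pre,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Next-to-Next-to-Leading Logarithmic Corrections in Dynamic Isotropic Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent At the upper critical dimension $d=6$, the logarithmic corrections to critical dynamic isotropic percolation are known to next-to-leading order. We carry them one order further for the number of active sites $N(t)$ and the radius of gyration $R(t)$ of a cluster grown from a seed. The new ingredient is the finite 2-loop part of the response function of the general epidemic process. We calculate it to second order in the wave vector for arbitrary $d$ and obtain the amplitudes at $d=6$ in closed form. The remaining input consists of published 3-loop exponents. For the ratio $tN/R^{2}$ the result is entirely analytic. For the survival probability, one constant of the new order remains undetermined.
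\end{abstract}
\maketitle

\section{Introduction}

An infection that leaves its hosts permanently immune either dies out or advances through the population as a front. The transition between these regimes belongs to the universality class of dynamic isotropic percolation (dIP), whose standard model is the general epidemic process (GEP) \cite{Gra83,Ja85,CaGra85}. The immune sites form an ordinary percolation cluster, and time measures the chemical distance from the seed. Simulations usually record the mean number $N(t)$ of active sites, their radius of gyration $R(t)$, and the survival probability $P(t)$. In six dimensions these quantities follow mean-field power laws multiplied by slowly varying logarithmic factors.

The leading logarithms of static percolation were found in Refs.~\cite{EGG78,Ah80,RL98}. Janssen and Stenull \cite{JS03} derived the leading and next-to-leading corrections for $N$, $R$, and $P$. They reached the same order for static and transport properties \cite{SJ03} and for directed percolation \cite{JS04}, where simulations later showed that the leading logarithms alone do not describe the data \cite{Gra09}. Leading logarithms have recently been proved for related models, namely long-range percolation \cite{Hu25} and loop soups \cite{Gao26}. To our knowledge, Ref.~\cite{JS03} is still the most accurate result for dIP in $d=6$.

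The next order requires Wilson functions to 3-loop order and scaling amplitudes to 2-loop order. The first requirement has been met. The static functions are known to three loops and well beyond \cite{AKM81,BGKS21}, and Hnati\v{c} \emph{et al.} \cite{Hn25} have computed the 3-loop term of the dynamic exponent $z$ numerically. These calculations, like the 2-loop calculations of Refs.~\cite{Ja85,JS00}, determine pole terms. The amplitudes depend on the finite parts of the dynamic diagrams.

In this paper we calculate the 2-loop amplitudes of $N$ and $R$ exactly. They are given in Eqs.~(\ref{DN}) and (\ref{DR}). With them, both observables are determined up to relative errors of order $(\ln\ln t/\ln t)^{3}$, compared with $(\ln\ln t/\ln t)^{2}$ in Ref.~\cite{JS03}. We have not calculated the 2-loop amplitude of $P$. As in that reference, the framework is renormalized perturbation theory, and we do not claim a mathematical theorem about lattice models.

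Section~\ref{sec:rg} collects the field theoretic input and derives the general form of the corrections. Section~\ref{sec:res} presents the results, which are discussed in Sec.~\ref{sec:disc}. The 2-loop calculation and its checks are in the Appendix.

\section{Renormalized field theory of the GEP and general form of the corrections}
\label{sec:rg}

We use the conventions of Ref.~\cite{JS03}. The response functional is \cite{Ja85,CaGra85}
\begin{equation}
\mathcal{J}=\int d^{d}x\,dt\,\lambda\tilde{s}\Big(\lambda^{-1}\partial_{t}+\tau-\nabla^{2}+gS-\frac{g}{2}\tilde{s}\Big)s\,,\qquad
S(\mathbf{x},t)=\lambda\int_{-\infty}^{t}dt'\,s(\mathbf{x},t')\,.
\label{J}
\end{equation}
Here $s$ is the density of active particles, $S$ that of the debris, and $\tilde s$ the response field. We work at the critical point $\tau=0$. In terms of $G_{1,1}=\langle s\tilde s\rangle$,
\begin{equation}
N(t)=G_{1,1}(\mathbf{q}=0,t)\,,\qquad
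R(t)^{2}=-\frac{\partial\ln G_{1,1}(\mathbf{q},t)}{\partial q^{2}}\bigg|_{\mathbf{q}=0}.
\end{equation}

Poles in $\varepsilon=6-d$ are subtracted minimally. Marking bare quantities by a ring, one sets
\begin{equation}
\mathring{s}=Z^{1/2}s\,,\quad
\mathring{\tilde{s}}=\tilde{Z}^{1/2}\tilde{s}\,,\quad
\mathring{\lambda}=(\tilde{Z}/Z)^{1/2}\lambda\,,\quad
\frac{\Gamma(1+\varepsilon/2)}{(4\pi)^{d/2}}\,\mathring{g}^{2}=\frac{Z_{u}}{\tilde{Z}^{3}}\,u\mu^{\varepsilon}.
\label{ren}
\end{equation}
To 1-loop order, $Z=1+4u/(3\varepsilon)$, $\tilde Z=1+u/(6\varepsilon)$, and $Z_u=1+4u/\varepsilon$. The Wilson functions of $s$, $\tilde s$, $\lambda$, and $u$ are \cite{Ja85,AKM81,BGKS21}
\begin{subequations}
\label{wilson}
\begin{align}
\gamma&=-\frac43u+\Big(\frac{1895}{54}+9l_3-10l_2\Big)\frac{u^2}{16}+\cdots,\qquad
\tilde\gamma=-\frac16u+\frac{37}{216}u^2+\cdots,\qquad
\zeta=\frac{\gamma-\tilde\gamma}{2}\,,\\
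\beta&=-\varepsilon u+\frac72u^2-\frac{671}{72}u^3+\Big(\frac{414031}{10368}+\frac{93}{4}\zeta(3)\Big)u^4+\cdots.
\end{align}
\end{subequations}
Throughout, $l_2=\ln2$, $l_3=\ln3$, and $\zeta(3)=1.2020569$. We write $\beta_k$, $\gamma_k$, and $\tilde\gamma_k$ for the coefficients of $u^k$.

Equation (2.8e) of the arXiv version of Ref.~\cite{JS03} has $3/4$ of the above value of $\beta_4$. The value used here is the one that reproduces the correction-to-scaling exponent \cite{BGKS21} at the fixed point $u_*$,
\[
\beta'(u_*)=\varepsilon-\frac{671}{882}\varepsilon^2+\Big(\frac{40639}{57624}+\frac{372}{343}\zeta(3)\Big)\varepsilon^3+\cdots.
\]
The difference does not affect the next-to-leading order, but it matters for us.

We take the other 3-loop input from the exponents $\eta=\tilde\gamma(u_*)$ \cite{AKM81} and $z=2+\zeta(u_*)$ \cite{Ja85,Hn25}:
\begin{subequations}
\label{expo}
\begin{align}
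\eta&=-\frac{\varepsilon}{21}-\frac{206}{9261}\varepsilon^2+\Big(\frac{256}{7203}\zeta(3)-\frac{93619}{8168202}\Big)\varepsilon^3+\cdots,\\
z&=2-\frac{\varepsilon}{6}-\Big(\frac{937}{21168}-\frac{9l_3-10l_2}{392}\Big)\varepsilon^2+z_3\,\varepsilon^3+\cdots.
\end{align}
\end{subequations}
The universal number $z_3$ is the result of Ref.~\cite{Hn25}. It is our only input that is known just numerically. We keep it as a symbol, to be replaced by the value from that reference.

Now let $\varepsilon=0$. The running coupling $w$ and the running factor $Z_\lambda$ obey $l\,dw/dl=\beta(w)$ and $l\,d\ln Z_\lambda/dl=\zeta(w)$. We fix the flow parameter $l$ by
\begin{equation}
Z_\lambda(w)(l\mu)^2\lambda t=\exp(-C_E)\,,
\label{match}
\end{equation}
where $C_E$ is Euler's constant. This is the choice $\mathcal Z=0$ in the notation of Ref.~\cite{JS03}. Any other constant merely reparametrizes $w$ and rescales the time $t_0$ introduced next. Equation~(\ref{match}) gives $d\ln t/dw=-(2+\zeta)/\beta$, which integrates to
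\begin{equation}
s\equiv\frac74\ln\frac{t}{t_0}=\frac1w-a_1\ln w+a_2w+O(w^2)\,.
\label{sw}
\end{equation}
The time $t_0$ is nonuniversal. With $z_2$ the coefficient of $\varepsilon^2$ in $z$,
\begin{equation}
a_1=\frac{1195}{504}=2.371032\,,\qquad
a_2=\frac{\beta_4}{\beta_2}-\frac{\beta_3^2}{\beta_2^2}-\frac{\beta_2^2z_2}{2}=12.52965\,.
\end{equation}

For $\mathcal A=N$ or $R^2/t$, the renormalization group equation has the solution \cite{JS03}
\begin{equation}
\ln\mathcal A=\mathrm{const}+\int^w dw'\,\frac{f(w')}{\beta(w')}+Aw+Dw^2+O(w^3)\,,
\label{sol}
\end{equation}
with $f=\zeta+\tilde\gamma$ for $N$ and $f=\zeta$ for $R^2/t$. The amplitudes $A$ and $D$ are defined by the renormalized perturbation series at $\lambda\mu^2t=\exp(-C_E)$,
\begin{equation}
\ln N=A_Nu+D_Nu^2+\cdots,\qquad
\ln\frac{R^2}{\lambda t}=A_Ru+D_Ru^2+\cdots.
\label{defD}
\end{equation}

The integral in Eq.~(\ref{sol}) follows directly from the exponents. Write $f(u_*)=x_1\varepsilon+x_2\varepsilon^2+x_3\varepsilon^3+\cdots$. In minimal subtraction $f$ does not depend on $\varepsilon$, and $w$ is the fixed point belonging to $\varepsilon(w)=\beta_2w+\beta_3w^2+\cdots$. Hence the integrand is $[x_1+x_2\varepsilon(w)+x_3\varepsilon(w)^2+\cdots]/w$, and
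\begin{equation}
\mathcal A=\mathcal A_0\,w^{-a}\exp\big[k_1w+k_2w^2+O(w^3)\big]
\label{para}
\end{equation}
with a nonuniversal factor $\mathcal A_0$ and
\begin{equation}
a=-x_1\,,\qquad k_1=A+\beta_2x_2\,,\qquad k_2=D+\tfrac12\big(\beta_3x_2+\beta_2^2x_3\big)\,.
\label{k}
\end{equation}

Equations~(\ref{sw}) and (\ref{para}) represent $\mathcal A(t)$ parametrically. Inverting the former gives
\[
w^{-1}=s-a_1\ln s+\frac{a_1^2\ln s-a_2}{s}+O\Big(\frac{\ln^2s}{s^2}\Big)\,,
\]
and therefore
\begin{equation}
\ln\frac{\mathcal A}{\mathcal A_0}=a\ln s+\frac{k_1-aa_1\ln s}{s}
+\frac{-\frac12aa_1^2\ln^2s+a_1(aa_1+k_1)\ln s+k_2-aa_2}{s^2}
+O\Big(\frac{\ln^3s}{s^3}\Big).
\label{expl}
\end{equation}
The first two terms are those of Ref.~\cite{JS03}. In the third term, $D$ is the only quantity that does not follow from earlier work.

\section{Logarithmic corrections for the spreading observables}
\label{sec:res}

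The 2-loop amplitudes contain a value of the Clausen function, Catalan's constant, and a dilogarithm:
\begin{equation}
\mathcal C=\frac{4}{\sqrt3}\,\mathrm{Cl}_2\Big(\frac\pi3\Big)=2.3439072\,,\qquad
\mathcal G=\mathrm{Cl}_2\Big(\frac\pi2\Big)=0.9159656\,,\qquad
\mathcal L=\mathrm{Li}_2\Big(\frac14\Big)=0.2676526\,,
\end{equation}
where $\mathrm{Cl}_2(\phi)=\sum_{k\ge1}k^{-2}\sin k\phi$.

\subsection{Number of active particles}

The calculation in the Appendix recovers the known amplitude $A_N=9/16-l_2/8$ and yields
\begin{equation}
D_N=-\frac{2285}{1152}+\frac{23l_2}{32}-\frac{69l_3}{256}+\frac{3l_2^2}{32}-\frac{9l_3^2}{256}
+\frac{7\pi^2}{128}+\frac{3\mathcal C}{8}-\frac{\mathcal G}{3}-\frac{5\mathcal L}{64}=-0.686330\,.
\label{DN}
\end{equation}
The relevant exponent is $f(u_*)=z-2+\eta$. Equations~(\ref{para})--(\ref{expl}) give
\begin{subequations}
\label{resN}
\begin{align}
N(t)&=N_0\,w^{-3/14}\exp\Big[0.269469\,w+\Big(\frac{49}{8}z_3-0.220085\Big)w^2+O(w^3)\Big]\\
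&=N_0\,s^{3/14}\exp\bigg[\frac{0.26947-0.50808\ln s}{s}\nonumber\\
&\qquad+\frac{-0.60233\ln^2s+1.84359\ln s-2.90501+\frac{49}{8}z_3}{s^2}+O\Big(\frac{\ln^3s}{s^3}\Big)\bigg].
\end{align}
\end{subequations}

\subsection{Radius of gyration}

Here we recover $A_R=-7/36-l_2/24$ and find
\begin{equation}
D_R=-\frac{3353}{41472}+\frac{239l_2}{1728}-\frac{29l_3}{256}+\frac{7l_2^2}{36}-\frac{9l_3^2}{256}
+\frac{25\pi^2}{864}+\frac{7\mathcal C}{24}-\frac{5\mathcal G}{18}+\frac{5\mathcal L}{192}=0.663311\,.
\label{DR}
\end{equation}
With $f(u_*)=z-2$, and with the same $t_0$ as in Eq.~(\ref{resN}),
\begin{subequations}
\label{resR}
\begin{align}
\frac{R(t)^2}{t}&=R_0^2\,w^{-1/6}\exp\Big[-0.351860\,w+\Big(\frac{49}{8}z_3+0.834434\Big)w^2+O(w^3)\Big]\\
&=R_0^2\,s^{1/6}\exp\bigg[\frac{-0.35186-0.39517\ln s}{s}\nonumber\\
&\qquad+\frac{-0.46848\ln^2s+0.10269\ln s-1.25384+\frac{49}{8}z_3}{s^2}+O\Big(\frac{\ln^3s}{s^3}\Big)\bigg].
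\end{align}
\end{subequations}

\subsection{The ratio $tN/R^2$}

The exponent of $Y=tN/R^2$ is the static exponent $\eta$, so $z_3$ drops out. All coefficients are then known in closed form: $a=1/21$ and
\begin{subequations}
\begin{align}
k_1&=A_N-A_R-\frac{103}{1323}=0.621329\,,\\
k_2&=D_N-D_R+\frac{14869}{444528}+\frac{32}{147}\zeta(3)=-1.054520\,.
\end{align}
\end{subequations}
The explicit form is
\begin{equation}
Y(t)=Y_0\,s^{1/21}\exp\bigg[\frac{0.62133-0.11291\ln s}{s}
+\frac{-0.13385\ln^2s+1.74089\ln s-1.65117}{s^2}+O\Big(\frac{\ln^3s}{s^3}\Big)\bigg].
\end{equation}

\subsection{Survival probability}

According to Ref.~\cite{JS03}, the product $w^{1/2}\,tP$ obeys Eq.~(\ref{sol}) with $f=\tilde\gamma/2-\zeta$ and $A_P=(5-11l_2)/8$. Thus
\begin{equation}
tP(t)=P_0\,w^{-5/14}\exp\Big[-0.238470\,w+\Big(D_P-\frac{49}{8}z_3-0.023563\Big)w^2+O(w^3)\Big].
\end{equation}
This fixes the terms $(-1.00389\ln^2s+1.44236\ln s)/s^2$ in Eq.~(\ref{expl}). The pure $s^{-2}$ term also requires $D_P$, which we leave open. Its diagrams involve propagators in a time-dependent background, and the reduction used in the Appendix does not cover them.

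\section{Discussion and concluding remarks}
\label{sec:disc}

Equations~(\ref{resN}) and (\ref{resR}) add one order to the expansions of $N$ and $R$ without adding a fit parameter. A rescaling of $t_0$ can absorb one of the 1-loop amplitudes. After that no freedom is left, so both $D_N$ and $D_R$ are observable.

The new terms are not negligible at moderate times. For example, $w=0.1$ corresponds by Eq.~(\ref{sw}) to $t\approx10^4\,t_0$. There the term $k_2w^2$ in $\ln Y$ is $17\%$ of the term $k_1w$ and has the opposite sign. The series are asymptotic, so this comparison indicates the size of the effect and is not an error bound.

The nonuniversal constants can be eliminated altogether by using local slopes. Equations~(\ref{sw}) and (\ref{para}) imply
\begin{equation}
\frac{d\ln\mathcal A}{d\ln t}=\frac{7w}{4}\,\frac{a-k_1w-2k_2w^2}{1+a_1w-a_2w^2}+O(w^4)\,.
\end{equation}
The measurable quantity $v=\frac{24}{7}\,d\ln(R^2/t)/d\ln t=w-0.259874\,w^2+\cdots$ can therefore replace $w$, with the result
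\begin{equation}
\frac{d\ln N}{d\ln t}=\frac{3v}{8}\Big[1-3.36868\,v+\Big(18.3037+\frac{49}{3}z_3\Big)v^2+O(v^3)\Big].
\end{equation}
The theory predicts that all critical six-dimensional models of the dIP class approach this one curve. We have not compared it with simulation data.

Two problems remain. One is the amplitude $D_P$. The other is the following order for $N$ and $R$, which would need the 3-loop amplitudes and the 4-loop term of $z$.

\appendix*

\section{Two-loop calculation of the Green's function $G_{1,1}$}

We use the abbreviations
\begin{equation}
\rho=\varepsilon/2\,,\qquad \nu=-d/2=\rho-3\,,\qquad n=\nu+1\,,\qquad h=\mathring g^2/(4\pi)^{d/2}.
\end{equation}
Until we renormalize, all quantities are bare and $\mathring\lambda=1$. The Laplace transform of $G_{1,1}$ in time is $(\omega+q^2-h\Sigma_1-h^2\Sigma_2-\cdots)^{-1}$. For $\omega>0$ and $\mathrm{Re}\,\rho>3$, the parameter integrals below converge absolutely term by term. Their dimensionally regularized values follow by continuation in $\rho$.

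\subsection{Diagrams}

We integrate over the durations of the lines, which act as Schwinger parameters. Reading these parameters as lengths and resistances is an idea of Refs.~\cite{JSO99,JS00}.

The functional~(\ref{J}) has a branching vertex $g$ and an absorbing vertex $-g$. A line that enters the latter through $S$ may end at any time before that vertex. Each self-energy diagram contains one chain of lines that runs from the entrance to the exit without ending in an $S$. Its total duration $L$ produces the factor $e^{-\omega L}$. The Gaussian momentum integrals produce $U^\nu\exp(-q^2\mathcal R)$. Here $U$ is the determinant of the loop matrix, and $\mathcal R$ is the resistance between entrance and exit when each line has a resistance equal to its duration. At one loop,
\begin{equation}
\Sigma_1=-\int_{0<s_2<s_1}ds_1ds_2\,(s_1+s_2)^\nu\exp\Big(-\omega s_1-q^2\frac{s_1s_2}{s_1+s_2}\Big).
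\label{S1}
\end{equation}

At two loops there are two absorbing vertices, one of which is the exit. If the other lies on the chain, the two side lines leave the chain separately (nested or crossed) or jointly. Otherwise it lies on the side line that leads to the exit. Its own side line then starts on that line, on the chain after that line has left, or on the chain before. This makes six diagrams, each with weight $+1$.

In each diagram the two internal vertices are joined by three paths. Calling their lengths $a$, $b$, $c$, we have
\begin{equation}
U=ab+bc+ca\,.
\end{equation}
To find $\mathcal R$, send a unit current along the chain and minimize the dissipated power over the two loop currents. The result is $\mathcal R=L-Q/U$. The values of $Q$ are listed below in terms of
\begin{equation}
Q_1(x,y)=ay^2+bx^2+c(x+y)^2,\qquad Q_2(x,y)=a(y+c)^2+b(x+c)^2+c(x-y)^2.
\end{equation}

Two diagrams contain a bubble with lines $b>c$. The two lines that connect the bubble to the entrance and the exit have total length $r$, which gives the measure $r\,dr$. The direct line has length $a-r$.

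The other four diagrams have the shape of a Wheatstone bridge. Lines $s_1,s_2$ leave the entrance and continue as $s_3,s_4$, respectively, to the exit. The bridge has length $c$, and $a=s_1+s_2$, $b=s_3+s_4$.

The time orderings give
\begin{equation}
\begin{array}{l|l|l|l}
 & \text{domain} & L & Q\\ \hline
\text{bubble} & a-r<r+b & r+b & Q_1(r,b)\\
 & r+b<a-r & a-r & (b+c)(a-r)^2\\ \hline
\text{bridge} & s_2<s_1+c,\;\; s_3<c+s_4 & s_1+c+s_4 & Q_2(s_1,s_4)\\
 & s_1+c<s_2,\;\; s_1+s_3<s_2+s_4 & s_2+s_4 & Q_1(s_2,s_4)\\
 & s_1+c<s_2,\;\; s_2+s_4<s_1+s_3 & s_1+s_3 & Q_1(s_1,s_3)\\
 & s_2<s_1+c,\;\; c+s_4<s_3 & s_1+s_3 & Q_1(s_1,s_3)
\end{array}
\label{six}
\end{equation}
Within each group the domains tile the parameter space, and $L$ is the largest of the listed lengths. To order $q^2$ we need only the two sums over diagrams
\begin{equation}
\Phi=\sum\int U^\nu e^{-L},\qquad \Psi=\sum\int U^{\nu-1}Q\,e^{-L}.
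\end{equation}
Indeed, homogeneity gives $\sum\int U^\nu Le^{-L}=(2\rho-1)\Phi$, and hence
\begin{equation}
\Sigma_2=\omega^{1-2\rho}\,\Phi-q^2\omega^{-2\rho}\big[(2\rho-1)\Phi-\Psi\big]+O(q^4)\,.
\label{S2}
\end{equation}

\subsection{Reduction to three parameters}

We first integrate at fixed $a,b,c$. The bridge integral is symmetric in $a$ and $b$, so we take $a>b$ and double it. The integrals of $Q_ie^{-L}$ over the quadrant with lower corner $(x,y)$ are
\begin{subequations}
\label{F}
\begin{align}
F_1(x,y)&=\big[Q_1+2ay+2bx+4c(x+y)+2a+2b+6c\big]e^{-x-y},\\
F_2(x,y)&=\big[Q_2+2a(y+c)+2b(x+c)+2(a+b+c)\big]e^{-x-y-c}.
\end{align}
\end{subequations}
Put $F[x,y]=F(x,y)-F(a,y)-F(x,b)+F(a,b)$, $a_\pm=(a\pm c)/2$, $b_\pm=(b\pm c)/2$, and $m=(a+b)/2$. Then $\int ds_1ds_3\,Qe^{-L}$ equals
\begin{equation}
\begin{array}{ll}
F_2[0,0] & (c>a>b),\\[2pt]
F_2[a_-,0]+F_1[a_+,0] & (a>c>b),\\[2pt]
F_2[a_-,b_-]+F_1(a_+,b_-)-F_1(a_+,b)-F_1(a,b_+)-F_1(a,0)+2F_1(a,b)+Ee^{-m}\quad & (a>b>c).
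\end{array}
\end{equation}
The edge $s_1+s_3=m$ contributes the term with
\[
E=\tfrac16m(b^3-c^3)+(b-c)\big[(1+m/2)U+2(b+c)\big]\,.
\]
For the integral without $Q$, replace the square brackets in Eq.~(\ref{F}) by 1 and $E$ by $b-c$.

With $r_0=\max(0,(a-b)/2)$, the bubble diagrams give the elementary integrals
\begin{equation}
\int_0^{r_0}dr\,r\,(b+c)(a-r)^2e^{r-a}+\int_{r_0}^adr\,r\,Q_1(r,b)\,e^{-r-b},
\end{equation}
and the same expression without the factors $Q$.

Next we sort the three lengths as $A>B>C$ and add all assignments, a device familiar from other 2-loop calculations \cite{GKV00}. This gives
\begin{equation}
\Phi=\sum_j\int_{A>B>C>0}U^\nu W_j\,e^{-\ell_j},\qquad
\Psi=\sum_j\int_{A>B>C>0}U^{\nu-1}V_j\,e^{-\ell_j},
\label{WV}
\end{equation}
where, writing $\ell$ for $\ell_j$ in each row,
\begin{equation}
\begin{array}{c|c|c|l}
j&\ell&W_j&V_j\\ \hline
1&A+B+C&6&6(\ell U-ABC)+16U+12\ell\\
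2&a+\sigma&-4&-4\big[(a+c)\sigma(\sigma+2a)+6a\sigma+2c\sigma+bc+2a+2b+4c\big]\\
3&A&1&A^2(B+C)+8A\\
4&(A+B)/2&8+2\ell-2C&\frac13\ell(B^3-C^3)+\ell(B-C)U+\ell^2(A-B+4)(B+C)+2\ell C^2\\
 & & &\quad+\,(4\ell-2C+10)U+8AB+2B^2-4C^2+16A+24(B+C)\\
5&A+B&-2-\ell&-(\ell+2)^2U+2C\ell-6\ell+4C\\
6&A+C&-1-C&-(C\ell+A+3C+2)U+2AB-6A+2B
\end{array}
\end{equation}
In row 2, $\sigma=(b+c)/2$, and a sum over $(a,b,c)=(A,B,C)$, $(B,A,C)$, $(C,A,B)$ is understood.

\subsection{Reduction to five basic integrals}

For a term of total degree $p$ in the lengths, the integral over $\ell$ yields $\Gamma(p+3)$ times an integral over the section $\ell=1$. All sectional integrals reduce to
\begin{gather}
J_1(\nu)=\int_{\triangle}\big[xy+(x+y)(1-x-y)\big]^\nu,\qquad
J_2(\nu)=\int_{\triangle}(1-x^2-y^2)^\nu,\qquad
J_3(\nu)=\int_{0<y<x<1}(x+y+xy)^\nu,\nonumber\\
J_4(\nu)=\int_0^1[x(1-x)]^\nu dx\,,\qquad
J_5(\nu)=\int_0^{1/2}[x(2-x)]^\nu dx\,,
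\end{gather}
where $\triangle$ is the triangle $x,y>0$, $x+y<1$. In each case we apply the divergence theorem to the integrand times the radius vector from the stationary point of its quadratic polynomial. This gives
\begin{subequations}
\label{rec}
\begin{align}
2nJ_1(\nu)-\tfrac23\nu J_1(\nu-1)&=J_4(\nu)\,,\\
2nJ_2(\nu)-2\nu J_2(\nu-1)&=2^\nu J_4(\nu)\,,\\
2nJ_3(\nu)+2\nu J_3(\nu-1)&=(3^n-2)/n\,,\\
\nu J_4(\nu-1)&=2(2\nu+1)J_4(\nu)\,,\\
2\nu J_5(\nu-1)-(2\nu+1)J_5(\nu)&=\tfrac12(3/4)^\nu.
\end{align}
\end{subequations}

The numerators are removed row by row.

\emph{Row 1} extends by symmetry to the full simplex. Integration by parts with the vector field $(a^2,b^2,c^2)$ gives, on the section,
\[
3\nu\int abc\,U^{\nu-1}=(\nu+2)\big[4J_1(\nu+1)-J_1(\nu)\big]\,.
\]

\emph{Row 2} covers the region $a>0$, $b>c>0$. With $x=a$ and $y=(b-c)/2$, the section is $\triangle$, the Jacobian is 2, and $U=1-x^2-y^2$. Terms linear in $y$ can be integrated directly over $y$. By symmetry, $\int xU^{\nu-1}=\int yU^{\nu-1}$ and $2\int x^2U^{\nu-1}=J_2(\nu-1)-J_2(\nu)$.

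\emph{Row 3} has $U=B+C+BC$. Integrating $(\partial_B+\partial_C)U^\nu$ gives $\nu\int(2+B+C)U^{\nu-1}=(3^n-3)/(2n)$.

\emph{Rows 4 and 5} are evaluated on $A+B=1$, with an extra factor $2^{p+3}$ in row 4. There $U=B(1-B)+C$ and $0<C<B<1/2$. Repeated integration by parts in $C$ leaves polynomials in $B$ times powers of $B(2-B)$ and $B(1-B)$. The part of each polynomial that is odd about $B=1$ or $B=1/2$, respectively, gives a total derivative. The even part gives $J_5$ or $J_4/2$.

\emph{Row 6} has $U=C(1-C)+B$ with $C<B<1-C$. It is treated in the same way, using $\int_0^{1/2}(1-x^2)^\nu dx=4^\nu J_4(\nu)-J_5(\nu)$.

Let $\Gamma(2\nu+3)\phi_j$ and $\Gamma(2\nu+3)\psi_j$ be the contributions of row $j$ to $\Phi$ and $\Psi$. The steps above yield
\begin{subequations}
\begin{align}
\phi_1+\phi_2+\phi_3&=J_1(\nu)-8J_2(\nu)+J_3(\nu)\,,\\
n\phi_4&=2^{2n+1}\Big[\Big(14-4n-\frac{16}{2n+3}\Big)J_5(n)-\Big(2n+6-\frac{2}{2n+3}\Big)J_4(n)\Big]+6\cdot3^{n}\,\frac{2n+1}{2n+3}\,,\\
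n(\phi_5+\phi_6)&=\Big(n+\frac32-4^n\Big)J_4(n)-\frac{2n+1}{2n+2}\,,
\end{align}
\end{subequations}
and
\begin{subequations}
\begin{align}
\nu\psi_1&=\frac{16\nu^2+52\nu+33}{9}J_1(\nu)-\frac{2n^2+9}{6n}J_4(\nu)\,,\\
\nu\psi_2&=-4(4\nu^2+14\nu+11)J_2(\nu)+\Big[4^n\Big(2n+2+\frac3n\Big)-2^nn\Big]J_4(\nu)-\frac4n\,,\\
\nu\psi_3&=2(2\nu^2+5\nu+1)J_3(\nu)+\frac{(2n+1)(1-3^n)}{2n}+\frac{2(3^n-2)}{n^2}\,,\\
n\nu\psi_4&=-2^{2n+1}\Big(8n^3-8n^2+6n-14+\frac{8}{2n+3}+\frac{96}{2n+5}\Big)J_5(n)\nonumber\\
&\quad-2^{2n+1}\Big(\frac{8n^3+31n^2+22n+8}{3}+\frac2n-\frac{1}{2n+3}-\frac{3}{2n+5}\Big)J_4(n)\nonumber\\
&\quad+2\cdot3^n\Big(6n^2-n+7-\frac1n-\frac{3}{2n+3}-\frac{30}{2n+5}\Big)+\frac{8n+10}{3}+\frac2n\,,\\
n\nu(\psi_5+\psi_6)&=\Big[(2n+5)(n^2-1)+7+\frac4n-4^n\,\frac{(n+1)(2n^2-3n+2)}{n}\Big]J_4(n)\nonumber\\
&\quad-(2n+3)(n-1)-\frac{n+2}{n+1}+\frac1n\,.
\end{align}
\end{subequations}

We add these terms and use Eq.~(\ref{rec}) to express them through $j_i=J_i(\rho-1)$. The result, valid for arbitrary $d$, is
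\begin{equation}
\Phi=\frac{\Gamma(2\rho-3)\,\mathcal W}{(\rho-1)(\rho-2)}\,,\qquad
\Psi=\frac{\Gamma(2\rho-3)\,\mathcal V}{(\rho-1)(\rho-2)(\rho-3)}\,,
\label{PhiPsi}
\end{equation}
with
\begin{align}
\mathcal W&=\rho(\rho-1)(9j_1-8j_2+j_3)
+\frac{j_4}{2}\Big[8\rho^2-29\rho+17+4(3\rho-2)2^\rho-(8\rho^2+6\rho-9)4^{\rho-1}\Big]\nonumber\\
&\quad-\frac{4^\rho j_5}{8}(4\rho^2-24\rho+19)+\frac{(3^\rho-2)(2\rho^2-3\rho+2)}{4\rho}\,,
\label{Wex}\\
\mathcal V&=\rho(\rho-1)\big[(16\rho^2-44\rho+21)j_1-4(4\rho^2-10\rho+5)j_2+2(2\rho^2-7\rho+4)j_3\big]\nonumber\\
&\quad+\frac{j_4}{2}\Big[16\rho^4-112\rho^3+216\rho^2-149\rho+43+\frac{12}{\rho-2}+2^\rho(16\rho^3-44\rho^2+32\rho-8)\nonumber\\
&\qquad\qquad-4^\rho\Big(\frac{32\rho^4-120\rho^3+94\rho^2-15\rho-27}{12}+\frac{3}{2\rho+1}\Big)\Big]\nonumber\\
&\quad-4^\rho j_5\Big[\frac{8\rho^4-60\rho^3+162\rho^2-189\rho+113}{8}-\frac{12}{2\rho+1}\Big]\nonumber\\
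&\quad+3^\rho\Big[\rho^3-6\rho^2+\frac{57\rho-63}{4}+\frac4\rho+\frac{6}{2\rho+1}\Big]
-2\rho^3+\frac{38\rho^2}{3}-\frac{157\rho}{6}+\frac{47}{2}-\frac8\rho-\frac{1}{\rho-2}\,.
\label{Vex}
\end{align}

\subsection{Expansion about six dimensions}

We need $\mathcal W$ and $\mathcal V$ through order $\rho$. The integrals $j_1$, $j_2$, $j_3$ carry a factor $\rho$ and converge at $\rho=0$, so their values there suffice. We use polar coordinates about the stationary point for the first two and integrate over $y$ in the third:
\begin{subequations}
\begin{align}
J_1(-1)&=-2\sqrt3\int_0^{\pi/3}d\phi\,\ln\frac{\sin3\phi}{4\sin\phi\cos^2\phi}=\mathcal C\,,\\
J_2(-1)&=\frac12\int_0^{\pi/2}d\phi\,\ln\frac{1+\sin2\phi}{\sin2\phi}=\mathcal G\,,\\
J_3(-1)&=\frac12\int_0^1\frac{dx}{1+x}\ln\frac{1+2x}{x}=l_2^2+\frac{\mathcal L}{2}\,.
\end{align}
\end{subequations}
The integral $j_4$ is a beta function. In $j_5$ we substitute $x=2y/(1+y)$. This gives
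\begin{subequations}
\begin{align}
j_4&=\frac{\Gamma(\rho)^2}{\Gamma(2\rho)}=\frac2\rho\Big[1-\frac{\pi^2}{6}\rho^2+O(\rho^3)\Big],\\
j_5&=\frac{4^\rho}{2}\int_0^{1/3}\frac{y^{\rho-1}dy}{(1+y)^{2\rho}}
=\frac{(4/3)^\rho}{2\rho}\Big[1+2\rho^2\,\mathrm{Li}_2(-\tfrac13)+O(\rho^3)\Big],
\end{align}
\end{subequations}
where $\mathrm{Li}_2(-\frac13)=-\mathcal L-\frac12(2l_2-l_3)^2$ by Landen's identity. Up to terms of order $\rho^3$,
\begin{subequations}
\label{WVexp}
\begin{align}
\rho\mathcal W&=\frac{153}{16}-\Big(\frac{65}{4}+\frac{33l_2}{4}-\frac{27l_3}{16}\Big)\rho\nonumber\\
&\quad+\Big(\frac{21}{4}+15l_2-\frac{9l_3}{4}-\frac{21l_2^2}{4}+\frac{27l_3^2}{32}-\frac{15\pi^2}{8}-9\mathcal C+8\mathcal G+\frac{15\mathcal L}{8}\Big)\rho^2,\\
\rho\mathcal V&=\frac{371}{16}-\Big(\frac{1579}{16}+\frac{55l_2}{4}-\frac{81l_3}{16}\Big)\rho\nonumber\\
&\quad+\Big(\frac{1127}{8}+\frac{183l_2}{4}-\frac{153l_3}{16}-\frac{71l_2^2}{4}+\frac{81l_3^2}{32}-\frac{113\pi^2}{24}-21\mathcal C+20\mathcal G-\frac{15\mathcal L}{8}\Big)\rho^2.
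\end{align}
\end{subequations}

\subsection{Time dependence and renormalization}

To order $q^2$, the inverse Green's function is
\[
\omega\Big(1+\sum_k\alpha_kh^k\omega^{-k\rho}\Big)+q^2\Big(1+\sum_k\alpha_k'h^k\omega^{-k\rho}\Big).
\]
Let $I_k=(1-2^{\rho-2-k})/(2+k-\rho)$. Equations~(\ref{S1}) and (\ref{S2}) give
\begin{equation}
\alpha_1=\Gamma(\rho-1)I_0\,,\qquad \alpha_1'=-\Gamma(\rho)(I_0-I_1)\,,\qquad
\alpha_2=-\Phi\,,\qquad \alpha_2'=(2\rho-1)\Phi-\Psi\,.
\end{equation}
Define $M=NR^2/(\lambda t)$ and $\xi=h(\mathring\lambda t)^\rho$. Inverting the Laplace transform power by power, we obtain
\begin{subequations}
\begin{align}
\mathring N&=1-\frac{\alpha_1}{\Gamma(1+\rho)}\,\xi+\frac{\alpha_1^2-\alpha_2}{\Gamma(1+2\rho)}\,\xi^2+\cdots,\\
\mathring M&=1+\frac{\alpha_1'-2\alpha_1}{\Gamma(2+\rho)}\,\xi+\frac{\alpha_2'-2\alpha_2+3\alpha_1^2-2\alpha_1\alpha_1'}{\Gamma(2+2\rho)}\,\xi^2+\cdots.
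\end{align}
\end{subequations}
Write the logarithm of either series as $p\,\xi+p'\xi^2+\cdots$. With Eq.~(\ref{WVexp}), the coefficients to the required order in $\rho$ are
\begin{subequations}
\begin{align}
p_N&=\frac{3}{8\rho}+\frac{9}{16}-\frac{l_2}{8}+\Big(\frac{21}{32}-\frac{3l_2}{16}-\frac{l_2^2}{16}\Big)\rho\,,\\
p_M&=\frac{2}{3\rho}+\frac{53}{144}-\frac{l_2}{6}+\Big(\frac{763}{864}-\frac{23l_2}{144}-\frac{l_2^2}{12}\Big)\rho\,,\\
p_N'&=-\frac{21}{64\rho^2}-\Big(\frac{899}{768}-\frac{19l_2}{64}+\frac{9l_3}{128}\Big)\frac1\rho
-\frac{3419}{1152}+\frac{97l_2}{96}-\frac{69l_3}{256}\nonumber\\
&\quad+\frac{13l_2^2}{64}-\frac{9l_3^2}{256}+\frac{7\pi^2}{128}+\frac{3\mathcal C}{8}-\frac{\mathcal G}{3}-\frac{5\mathcal L}{64}\,,\\
p_M'&=-\frac{7}{12\rho^2}-\Big(\frac{3449}{3456}-\frac{43l_2}{96}+\frac{9l_3}{64}\Big)\frac1\rho
-\frac{145253}{41472}+\frac{235l_2}{216}-\frac{49l_3}{128}\nonumber\\
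&\quad+\frac{125l_2^2}{288}-\frac{9l_3^2}{128}+\frac{289\pi^2}{3456}+\frac{2\mathcal C}{3}-\frac{11\mathcal G}{18}-\frac{5\mathcal L}{96}\,.
\end{align}
\end{subequations}

At $\lambda\mu^2t=\exp(-C_E)$, the scheme~(\ref{ren}) gives
\begin{equation}
\xi=\frac{e^{-C_E\rho}}{\Gamma(1+\rho)}\,u\Big[1+\Big(\frac{7}{4\rho}-\frac{7}{24}\Big)u+O(u^2)\Big].
\end{equation}
The finite term $-7/24$ comes from $(\mathring\lambda/\lambda)^\rho$. Denote the coefficients of $\rho^k$ in $p$ and $p'$ by $p_{(k)}$ and $p'_{(k)}$. The prefactor of $u$ is $1+O(\rho^2)$. It drops out at $\rho=0$, because $p'_{(-2)}=-\frac78p_{(-1)}$ for both $N$ and $M$.

Furthermore, $\mathring N=(Z\tilde Z)^{1/2}N$ and $\mathring M=ZM$, and the logarithms of these factors are pure poles. The amplitudes in Eq.~(\ref{defD}) are therefore the finite parts
\begin{equation}
A=p_{(0)}\,,\qquad D=p'_{(0)}+\frac74\,p_{(1)}-\frac{7}{24}\,p_{(0)}\,.
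\end{equation}
For $N$ this is Eq.~(\ref{DN}). The difference $D_R=D_M-D_N$ is Eq.~(\ref{DR}).

\subsection{Checks}

The residue of the simple pole at order $u^2$ is $p'_{(-1)}+\frac74p_{(0)}-\frac{7}{24}p_{(-1)}$. It must equal $-(\gamma_2+\tilde\gamma_2)/8$ for $N$ and $-\gamma_2/4$ for $M$. Our expressions give
\begin{equation}
-\frac{227}{768}-\frac{9l_3-10l_2}{128}\qquad\text{and}\qquad-\frac{1895}{3456}-\frac{9l_3-10l_2}{64}\,,
\end{equation}
respectively, in agreement with Eq.~(\ref{wilson}). The calculation thus reproduces both 2-loop anomalous dimensions, which were not used as input.

A second check tests the reduction away from $\rho=0$, where all terms of Eqs.~(\ref{Wex}) and (\ref{Vex}) contribute. The factor $U$ disappears from $\Phi$ at $\rho=3$ and from $\Psi$ at $\rho=4$. The six diagrams are then moments of exponential distributions and can be evaluated directly. In the order of Eq.~(\ref{six}),
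\begin{align}
\Phi|_{\rho=3}&=4+1+5+3+1+2=16\,,\nonumber\\
\Psi|_{\rho=4}&=504+126+656+418+152+266=2122\,.
\end{align}
Equations~(\ref{Wex}) and (\ref{Vex}) give $\mathcal W|_{\rho=3}=16$ and $\mathcal V|_{\rho=4}=1061/2$, which by Eq.~(\ref{PhiPsi}) yield the same two numbers. They also give $\mathcal V|_{\rho=3}=0$, as the convergence of $\Psi$ at that point requires.

\end{document}
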